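# Global selection of stationary periodic patterns by the inlet of a catalytic membrane reactor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the catalytic membrane reactor indicate that Danckwerts boundary conditions stabilize stationary periodic patterns that are unstable on a ring. We prove a global version of this selection principle. For large Lewis numbers and above an explicit Péclet number, every solution converges exponentially, behind an advancing front, to a single stationary state. The threshold is set by the reaction rate at the adiabatic temperature and stays bounded as the activation energy tends to infinity. As a threshold valid for all lengths of the catalytic bed, it is sharp in the exponent. Under explicit conditions on the kinetics, the selected state is periodic in the far field, and for large Péclet numbers the same pattern is linearly unstable under periodic boundary conditions. No smallness is assumed of the pattern or of the initial data.

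## I. Introduction

In reaction-diffusion-advection (RDA) media, the flow carries the influence of the inlet across the whole domain. A constant feed can thereby convert oscillatory kinetics into a stationary periodic (SP) pattern [1,2]. For the catalytic membrane reactor, Nekhamkina, Sheintuch and co-workers found the onset of SP states and derived an amplitude equation. They also observed that, at infinite Péclet number, stationary profiles are trajectories of a stirred tank [3,4].

Yochelis and Sheintuch followed these states far from onset by numerical continuation and simulation [5,6]. The first main conclusion of the review [7] is that Danckwerts boundary conditions (BC) stabilize them, and Ref. [5] suggests that they are then the only attractor, up to defects. To our knowledge, neither statement has been proved. Rigorous work on related tubular reactors concerns mainly the number of steady states and their local stability in a reactor of fixed length [8–10].

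A natural tool is an exponentially weighted norm, in which fast advection dominates a Lipschitz reaction term [11]. For Arrhenius kinetics, however, the global Lipschitz constant grows like $e^\gamma/\gamma^2$, and the activation energy used in [5,6] is $\gamma=10^4$. Nor can one simply restrict attention to temperatures below the adiabatic one. Heat and reactant travel at different speeds, so transients can overshoot the stationary temperatures [12].

We show that overheated zones are nevertheless expelled. Their upstream edge receives too little reactant to stay much hotter than the adiabatic temperature, so it has to retreat. As in the theory of thermo-diffusive systems [13,14], we write the heat source as a derivative of the bounded conversion and move that derivative onto the heat kernel. The new step uses a sign property of the kernel at the edge, which recovers the adiabatic temperature with constant exactly one.

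## II. Reactor model and selection theorems

The conversion $u$ and the temperature $v$ obey [3,7]

$$
u_t+u_x=f-u,\qquad Le\,v_t+v_x=Bf-\alpha v+Pe^{-1}v_{xx},\tag{1}
$$

$$
f=\chi(x)(1-u)\,r(v),\qquad r(v)=Da\,\exp\frac{\gamma v}{\gamma+v},
$$

on $x>0$, with the Danckwerts inlet conditions

$$
u=0,\qquad v-Pe^{-1}v_x=0\qquad\text{at }x=0.\tag{2}
$$

Here $\chi$ is the indicator function of the catalytic bed $[0,L_c]$, and $L_c=\infty$ gives the model of [7]. Throughout, $Da,\gamma>0$ and $B,\alpha\ge1$. The parameter $B$ is the adiabatic temperature. For $v\ge0$ we have $0<r'\le r\le Da\,e^\gamma$.

We consider bounded mild solutions with $0\le u\le1$ and $v\ge0$. This region is invariant and $f$ is Lipschitz in $(u,v)$ on it, so solutions are unique and global. By the maximum principle,

$$
v\le M:=1+B(1+Da\,e^\gamma)\quad\text{for }t\ge t_0:=Le\ln\big(1+\sup v(\cdot,0)\big).
$$

Define

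$$
v_*=B+6+\ln(6B),\qquad R=r(v_*),\qquad Pe_*=100\,B\,v_*(1+R).\tag{3}
$$

Since $R\le Da\,e^{v_*}$, the threshold $Pe_*$ is bounded uniformly in $\gamma$.

**Theorem 1 (global selection).** *Let $Le\ge2B$ and $Pe\ge Pe_*$. There are $C,c>0$, independent of $L_c$, $L$ and the initial data, with the following properties.*

*(a) On the half-line there is exactly one stationary state $(U,V)$. Every solution satisfies, for $t\ge t_0$,*

$$
|u-U|+|v-V|\le C\,e^{Pe\,[x-c(t-t_0)]/2}.\tag{4}
$$

*(b) Consider instead a fully catalytic reactor $[0,L]$ with the outlet condition $v_x(L,t)=0$, and let $(U,V)$ be the half-line state for $L_c=\infty$. Then (4) holds with the additional term $Ce^{-Pe(L-x)/2}$ on the right.*

To describe the selected state for $L_c=\infty$, we use the following hypothesis.

**(H)** There is exactly one uniform state $(u_0,v_0)$ of (1), and at this state

$$
T:=Bf_v-\alpha-1-r>0,\qquad \Delta:=\alpha(1+r)-Bf_v>0.
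$$

The number $Pe_H=1+r(v_0)+\Delta/T$ is the amplification threshold of [4].

**Theorem 2 (periodicity).** *Assume (H), $L_c=\infty$, $Pe>Pe_H$ and $Pe\ge Pe_*$. As $x\to\infty$, the profile $(U,V,V')$ approaches a nonconstant periodic orbit of the stationary equations.*

The period $\lambda$ of this SP state therefore depends neither on the initial data nor on $Le$.

**Theorem 3 (instability on a ring).** *Fix $Le>1$ and kinetic parameters that satisfy (H) and*

$$
\sigma_*:=\beta^2B-\alpha-\frac{\alpha\beta}{e\,Da}>0,\qquad \beta=\frac{\gamma}{\gamma+B}.\tag{5}
$$

*For all sufficiently large $Pe$, the linearization of (1) about the SP state of Theorem 2 has an eigenvalue with $\operatorname{Re}\sigma\ge\sigma_*/(2Le)$ on every periodic domain of length $n\lambda$, $n\ge1$.*

Finally, let $Pe_c$ be the infimum of those $P$ for which the following holds: for all $Pe\ge P$ and all $L_c$, one stationary state attracts every half-line solution, locally uniformly in $x$.

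**Theorem 4 (sharpness).** *Let $B>4$, $Le\ge2B$ and $r(B)\ge41B\ln B\cdot\max(\alpha B,e\,Da)$. Then*

$$
\frac{r(B)}{41B\ln B}\le Pe_c\le10^6B^3\,r(B).\tag{6}
$$

For fixed $\alpha$ and $Da$, the condition on $r(B)$ holds whenever $\gamma\ge B$ and $B$ is large. In that regime $r(B)\ge Da\,e^{B/2}$, so (6) determines the exponential order of $Pe_c$.

## III. Linear theory and a priori bounds

We write $\varepsilon=1/Pe$ and $\delta=1/Le$.

### A. Stationary states

**Lemma 1.** *For every $Pe$ and $L_c$, a stationary state exists on the half-line. Each such state satisfies*

$$
0\le V\le B,\qquad V\le BU+\varepsilon B\,[1+r(B)].\tag{7}
$$

*Proof.* Put $\nu=(Pe^2+4\alpha Pe)^{1/2}$ and $\mu_\pm=(\nu\pm Pe)/2$. The Green function of $-\varepsilon\partial_x^2+\partial_x+\alpha$ with the inlet condition (2) is

$$
g(x,y)=\frac{Pe}{\nu}\Big[\min\big(e^{\mu_+(x-y)},e^{-\mu_-(x-y)}\big)+\frac{\mu_-}{\mu_+}e^{-\mu_-x-\mu_+y}\Big].\tag{8}
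$$

It satisfies $0<g\le1$ and $\int g\,dy\le1/\alpha$.

Let $\mathcal C$ be the set of continuous functions $0\le v\le M$, with the topology of locally uniform convergence. For $v\in\mathcal C$, solve $u'=f-u$ with $u(0)=0$, and set $\mathcal Tv=B\int gf\,dy$. The map $\mathcal T:\mathcal C\to\mathcal C$ is continuous and its image is uniformly Lipschitz. By the Schauder–Tychonoff theorem, every nonempty closed convex subset of $\mathcal C$ that $\mathcal T$ maps into itself contains a fixed point. Fixed points give stationary states.

For any stationary state, let $m=\sup V$ and $Z=(1+\varepsilon)V-\varepsilon V'-BU$. Then

$$
Z'+Z=(1+\varepsilon-\alpha)V\le\varepsilon m,\qquad Z(0)=\varepsilon V(0),
$$

so $Z\le\varepsilon m$. Integrating this inequality from infinity gives

$$
(1+\varepsilon)V(x)\le B\int_0^\infty\kappa e^{-\kappa\xi}\,U(x+\xi)\,d\xi+\varepsilon m,\qquad\kappa=1+Pe.
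$$

Since $U\le1$, we obtain $m\le B$. Hence $U'\le r(B)$, and the same inequality yields the second bound. ∎

### B. The heat kernel of the inlet problem

Fix a stationary state. Until the end of Sec. IV we assume the hypotheses of Theorem 1 and use the variables $z=Pe\,x$ and $\tau=Pe\,t/Le$. The differences $p=u-U$, $q=v-V$ and $h=f(u,v)-f(U,V)$ satisfy

$$
\delta p_\tau+p_z+\varepsilon p=\varepsilon h,\qquad q_\tau+q_z-q_{zz}+\varepsilon\alpha q=\varepsilon Bh,\tag{9}
$$

with $p=0$ and $q=q_z$ at $z=0$.

Let $\Phi(\xi)=(4\pi s)^{-1/2}e^{-\xi^2/4s}$, $a=z-y$ and $b=z+y$. The kernel of $\partial_\tau+\partial_z-\partial_z^2$ with this inlet condition, at time lag $s$, is the transition density of reflected Brownian motion with drift [15]:

$$
G(z,y,s)=\Phi(a-s)+e^{-y}\Phi(b-s)-e^z\int_{b+s}^\infty\Phi(\xi)\,d\xi .
$$

Call the first two terms $G_1$ and $G_2$. Since $G_2=e^{-zy/s}G_1$, we have $0\le G\le2G_1$. The maximum principle gives $\int_0^\infty G\,dy\le1$. Differentiation gives

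$$
\partial_yG=-\Phi'(a-s)+e^{-y}\Phi'(b-s),\tag{10}
$$

$$
\partial_sG=\Phi''(a-s)+e^{-y}\Phi''(b-s)-\Phi'(a-s).\tag{11}
$$

**Lemma 2.** *Let $\varrho(a)=\min(1,e^a)$.*

*(a) We have $\int_0^\infty G\,ds\le2\varrho(z-y)$ and $\int_0^\infty|\partial_yG|\,ds\le2$.*

*(b) For $y>z$, we have $\partial_yG\le0$ and $\int_0^\infty|\partial_yG|\,ds=e^{z-y}$.*

*(c) Let $z=X+d$ with $X,d\ge0$, let $\psi(y)=\min(1,e^{(y-X)/2})$, and let $0<s_0\le1$. Then*

$$
\int_0^\infty\!\!\int_0^\infty G\psi\,dy\,ds\le2(d+3),\qquad
\int_{s_0}^\infty\!\!\int_0^\infty|\partial_sG|\,\psi\,dy\,ds\le\ln\frac1{s_0}+6+\frac{3d}2 .
$$

*Proof.* For $a\ne0$, the Laplace transforms of the Gaussian give

$$
\int_0^\infty\Phi(a-s)\,ds=\int_0^\infty\frac{|a|}{s}\,\Phi(a-s)\,ds=\varrho(a).
$$

Since $\Phi'(a-s)=\frac{s-a}{2s}\Phi(a-s)$, it follows that $\int|\Phi'(a-s)|\,ds\le\varrho(a)$. It also follows that $\int\Phi'(a-s)\,ds$ equals $e^a$ for $a<0$ and vanishes for $a>0$. Together with

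$$
-2s\,\partial_yG=(y-z)G_1+(z+y)G_2+s(G_1-G_2),
$$

these facts prove (a) and (b).

For (c), note that $\int\psi(y)\varrho(z-y)\,dy\le d+3$. This proves the first estimate, and it bounds the contribution of the last term of (11) by $d+3$.

Next, $\|\Phi''\|_{L^1}=2/(s\sqrt{2\pi e})\le1/(2s)$. On $s_0\le s\le2d+4$, the two $\Phi''$ terms therefore contribute at most $\ln(1/s_0)+\ln4+d/2$.

For $s\ge2d+4$, we use $\psi\le e^{(d-a)/2}$ and $e^{-y}\psi\le e^{(d-b)/2}$, together with

$$
\int_{\mathbb R}e^{-a/2}|\Phi''(a-s)|\,da\le e^{-s/4}\int_{\mathbb R}\Big[\frac{(a-s)^2}{4s^2}+\frac1{2s}\Big]\Phi(a)\,da=e^{-s/4}\Big(\frac14+\frac1s\Big).
$$

This range contributes at most $\int_{2d+4}^\infty e^{d/2-s/4}ds=4/e$. Finally, $3+\ln4+4/e<6$. ∎

### C. Contraction upstream of a hot zone

Set $\theta=3\varepsilon R$.

**Lemma 3.** *Suppose that $v\le v_*$ for $0\le z\le X$ and $\tau\ge\tau_1$. Suppose also that, on $[0,X]$ at time $\tau_1$,*

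$$
\max\big(|q|,|p|/\theta\big)\le N e^{(z-X)/2}.\tag{12}
$$

*Then (12) holds for all $\tau\ge\tau_1$, with $N$ replaced by $v_*+Ne^{-(\tau-\tau_1)/8}$.*

*Proof.* On $[0,X]$ we have $h=-\rho_1p+\rho_2q$ with $0\le\rho_1,\rho_2\le R$. Hence $(|p|,|q|)$ is a weak subsolution of the cooperative system

$$
\delta P_\tau+P_z=\varepsilon RQ,\qquad Q_\tau+Q_z-Q_{zz}=\varepsilon BR(P+Q).
$$

Take $Q=[v_*+Ne^{-(\tau-\tau_1)/8}]\,e^{(z-X)/2}$ and $P=\theta Q$. This pair is a supersolution, because $\theta(\frac12-\frac\delta8)\ge\varepsilon R$ and $\frac18\ge\varepsilon BR(1+\theta)$. At the inlet, $P\ge0$ and $Q-Q_z\ge0$. At $z=X$, we have $Q\ge v_*\ge|q|$. The comparison principle completes the proof. ∎

## IV. Time dependent solutions and expulsion of hot zones

### A. Temperature at the upstream edge

We consider only times after $t_0$. Say that $X\ge0$ is *cleared from time $\tau_1$* if, for $0\le z<X$ and $\tau\ge\tau_1$,

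$$
v\le v_*,\qquad \max\big(|q|,|p|/\theta\big)\le2v_*e^{(z-X)/2}.\tag{13}
$$

The point $X=0$ is trivially cleared. Since $2\theta v_*\le1$, condition (13) implies $|p|\le\psi$ on the whole half-line.

Put $K=6B$, and fix $S\ge1$ with $(M+1)e^{-\varepsilon S}\le1/4$.

**Lemma 4.** *Let $X$ be cleared from time $\tau-S$, and let $A\ge0$. Suppose that $v\le v_*+A+K(z-X)$ for $z\ge X$ during $[\tau-S,\tau]$. Then*

$$
v(z,\tau)\le v_*-\frac32+\frac A2+K(z-X)\qquad\text{for }z\ge X.\tag{14}
$$

*Proof.* Write $z=X+d$, $H=e^{-\varepsilon\alpha s}G$ and $s_0=K^{-2}e^{-A-Kd}$. Duhamel's formula reads

$$
q(z,\tau)=\int H(z,y,S)\,q(y,\tau-S)\,dy+B\int_0^S\!\!\int H\,\varepsilon h(y,\tau-s)\,dy\,ds.
$$

For $s\ge s_0$, replace $\varepsilon h$ using the first equation of (9) and integrate by parts. There is no inlet term, since $p(0,\cdot)=0$. With $p$, $q$ and $h$ evaluated at $(y,\tau-s)$, we obtain $q=I_1+\dots+I_5$, where

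$$
\begin{aligned}
I_1&=\int H\,(q-\delta Bp)\,dy\,\Big|_{s=S},&
I_2&=\varepsilon B\int_0^{s_0}\!\!\int Hh,\\
I_3&=-B\int_{s_0}^S\!\int p\,\partial_yH,&
I_4&=\varepsilon B\int_{s_0}^S\!\int Hp,\\
I_5&=\delta B\Big[\int Hp\,dy\,\Big|_{s=s_0}+\int_{s_0}^S\!\int p\,\partial_sH\Big].
\end{aligned}
$$

*Old heat.* The choice of $S$ gives $I_1\le1/4$.

*Recent heat.* Since $(\ln r)'\le1$, we have $h\le r(v)\le Re^{A+Kd}e^{K(y-z)_+}$. For $s\le K^{-2}$,

$$
\int G\,e^{K(y-z)_+}dy\le2\big(1+e^{K^2s}\big)\le8.
$$

Hence $I_2\le8\varepsilon BR/K^2$.

*Reactant supply.* For $y>z$ we have $p\le1-U(y)\le1-U(z)+\varepsilon(y-z)$, because $U_z\ge-\varepsilon$. By Lemma 2(b), this range contributes at most $B[1-U(z)+\varepsilon]$ to $I_3$. For $y<z$, we use Lemma 2(a) and $\int_0^z\sup_s|p|\,dy\le4\theta v_*+d$. Thus

$$
I_3\le B[1-U(z)]+\varepsilon B+24\varepsilon BRv_*+2Bd.
$$

*Remaining terms.* Lemma 2(c) gives $I_4\le2\varepsilon B(d+3)$. In the bracket of $I_5$, the boundary integral is at most $1$. So is the part in which $\partial_s$ acts on $e^{-\varepsilon\alpha s}$. Lemma 2(c) and $\delta B\le1/2$ then give

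$$
I_5\le\frac12\Big[\ln\frac1{s_0}+8+\frac{3d}2\Big]=\ln K+4+\frac A2+\Big(\frac K2+\frac34\Big)d.
$$

Now add $V(z)\le BU(z)+\varepsilon B(1+R)$, which follows from (7). The terms $BU(z)$ and $B[1-U(z)]$ sum to exactly $B$. The terms that contain $\varepsilon$ but not $d$ total

$$
\varepsilon B\big(8+R+8R/K^2+24Rv_*\big)\le25\,\varepsilon Bv_*(1+R)\le\tfrac14 .
$$

The coefficient of $d$ is $2B+2\varepsilon B+K/2+3/4\le K$. Therefore

$$
v(z,\tau)\le B+\ln K+\tfrac92+\tfrac A2+Kd,
$$

which is (14). ∎

### B. Proof of Theorem 1

(a) Let $X$ be cleared. The hypothesis of Lemma 4 holds initially with $A=M$. After each further time $S$, we may replace $A$ by $\max(0,A/2-1)$. We reach $A=0$ after a number of steps that depends only on $M$. One more step gives $v\le v_*$ on $[0,X+1/K]$ at all later times.

On this larger interval, (12) holds with $X+1/K$ in place of $X$ and with $N=2\max(2v_*,1/\theta)$. By Lemma 3, the point $X+1/K$ is cleared after an additional time $8\ln(N/v_*)$.

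The total time $\tau_*$ needed for this advance does not depend on $X$, on $L_c$ or on the solution. Starting from $X=0$, the point $X=n/K$ is therefore cleared after time $n\tau_*$.

Once $X$ is cleared, $|p|+|q|\le Ce^{(z-X)/2}$ for all $z$. For $z<X$ this is (13), and for $z\ge X$ it follows from $|p|+|q|\le1+M$. This proves (4) with $c=1/(K\tau_*Le)$. Applying (4) to a second stationary state proves uniqueness.

(b) Let $z_L=Pe\,L$, and apply Green's identity with the same kernel on $0<y<z_L$. All bounds on $I_1,\dots,I_5$ remain valid, because they came from nonnegative majorants. The only new terms are time integrals, at $y=z_L$, of

$$
(H+\partial_yH)\,q,\qquad H\,q_y,\qquad BHp.
$$

At the outlet, $p$, $q$ and $q_y=-V_z$ are bounded independently of $L$. By Lemma 2(a,b), the new terms total at most $C_1e^{z-z_L}$ for some $C_1\ge1$ independent of $L$.

Suppose that $X\le z_L-\ln(4C_1)-M$. For $z\le z_L-\ln(4C_1)$, the new terms are at most $1/4$, so (14) holds with $-1$ in place of $-3/2$. For larger $z$, the same inequality follows from $v\le M\le z-X$. This weaker form of (14) is all that part (a) used. The cleared region therefore advances until it is within a fixed distance of the outlet, which proves (b). ∎

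## V. Pinning and the selected stationary solutions

We now return to the variable $x$.

### A. Spatial dynamics: proof of Theorem 2

For $\chi\equiv1$, stationary states solve

$$
U'=f-U,\qquad V'=W,\qquad\varepsilon W'=W-Bf+\alpha V.\tag{15}
$$

The spatial eigenvalues of the uniform state satisfy

$$
\varepsilon\mu^3-[1-\varepsilon(1+r)]\mu^2+T\mu-\Delta=0.
$$

By the Routh–Hurwitz criterion, all three have positive real part when $Pe>Pe_H$. The uniform state is then a source, so it cannot belong to the $\omega$-limit set of another orbit. The selected orbit is another orbit, since $U(0)=0\ne u_0$.

We reduce (15) to the plane by an invariant cone, in the manner of Smith [16]. Let $\Gamma$ be the closure of the selected orbit. It is compact and forward invariant, and $0\le V\le B$ on it. Since $T>0$ implies $\alpha<BR$, the function $Bf-\alpha v$ has Lipschitz constant $\Lambda=2BR$ on $[0,1]\times[0,B]$.

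Let $(\tilde U,\tilde V,\tilde W)$ be the difference of two solutions in $\Gamma$, and put $D=|\tilde U|+|\tilde V|$. Wherever $|\tilde W|>2\Lambda D$, we have almost everywhere

$$
|\tilde W|'\ge\tfrac12Pe\,|\tilde W|,\qquad 2\Lambda D'\le2\Lambda\big(RD+|\tilde W|\big)\le3\Lambda|\tilde W|.
$$

Since $Pe>6\Lambda$, a positive value of $|\tilde W|-2\Lambda D$ would grow without bound. Compactness of $\Gamma$ therefore forces

$$
|\tilde W|\le2\Lambda\big(|\tilde U|+|\tilde V|\big).\tag{16}
$$

Thus $W$ is a Lipschitz function of $(U,V)$ on $\Gamma$. Extend this function to the plane. The first two equations of (15) then form a planar Lipschitz system, of which $(U,V)$ is a bounded forward orbit.

An equilibrium in the $\omega$-limit set of this orbit would lift to the uniform state, which we have excluded. By the Poincaré–Bendixson theorem, the $\omega$-limit set is a periodic orbit. It lifts to a periodic orbit of (15). ∎

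### B. Periodic BC: proof of Theorem 3

The mechanism is the differential-flow instability [17], acting here on a pattern of finite amplitude. In this subsection $(U,V)$ denotes the SP state, $\langle\cdot\rangle$ is the average over a period, and $j(x)=Bf_v-\alpha$.

*Step 1: the mean amplification is positive.* Divide the stationary heat equation by $r(V)$ and average. Since $\langle V'/r\rangle=0$ and $\langle V''/r\rangle=\langle V'^2r'/r^2\rangle\ge0$, we obtain

$$
B\langle1-U\rangle\le\alpha\Big\langle\frac V{r(V)}\Big\rangle\le\frac{\alpha}{e\beta\,Da}.
$$

The last inequality uses $r(V)\ge Da\,e^{\beta V}$ on $[0,B]$. Moreover, $\langle f\rangle=\langle U\rangle$ and $f_v\ge\beta^2f$. Hence $\langle j\rangle\ge\sigma_*$.

*Step 2: the period stays bounded above and away from zero as $\varepsilon\to0$.* Let $F=(f-u,\,Bf-\alpha v)$. Applying (16) to translates of the cycle gives $|W'|\le2\Lambda(|U'|+|V'|)$. Consequently,

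$$
(U',V')=F+(0,\varepsilon W')=F+O(\varepsilon|F|).
$$

The equilibrium of $F$ has trace $T>0$ and determinant $\Delta>0$. Hence some positive definite quadratic form centered there increases strictly along the cycle, inside a fixed small sublevel set. Considering the minimum of this form on the cycle shows that the cycle avoids that set. Its speed is thus bounded below. Its acceleration is bounded above, so $\lambda$ is bounded below.

For the upper bound, choose the planar extension to be $F+O(\varepsilon)$, by extending the difference with the same supremum norm. Take any sequence $\varepsilon\to0$. Along a subsequence, the cycles converge on bounded $x$-intervals to a bounded orbit of $F$ that stays away from the equilibrium.

By Poincaré–Bendixson, this limiting orbit crosses some open transversal segment at two values $x_1<x_2$. For small $\varepsilon$, the cycles cross the segment near $x_1$ and near $x_2$. A planar periodic orbit meets a transversal segment in only one point, so $\lambda\le x_2-x_1+1$ along the subsequence. As the sequence was arbitrary, $\lambda\le\lambda_+$ for some $\lambda_+$ and all small $\varepsilon$.

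*Step 3: an unstable eigenvalue.* The eigenvalue problem is

$$
\sigma p+p'+(1+r)p=f_vq,\qquad Le\,\sigma q+q'-\varepsilon q''=jq-Brp.
$$

Its coefficients $r$, $f_v$ and $j$ are bounded in $C^1$, uniformly in $\varepsilon$. Choose $k\in(2\pi/\lambda)\mathbb N$ of order $\varepsilon^{-1/3}$, and put

$$
Le\,\sigma=\langle j\rangle-ik+\zeta,\qquad p=e^{ikx}\eta,\qquad q=e^{ikx}E\varphi.
$$

Here $E=\exp\int_0^x j_0$ with $j_0=j-\langle j\rangle$, and $|\zeta|\le\rho:=\min(\sigma_*/2,\pi/\lambda_+)$. By Step 2, the periodic functions $E^{\pm1}$ are uniformly bounded.

The first equation becomes

$$
\eta'+[i(1-\delta)k+w]\,\eta=f_vE\varphi,\qquad w=1+r+\delta(\langle j\rangle+\zeta).
$$

Since $\operatorname{Re}w\ge1$, its periodic solution is

$$
\eta(x)=\int_0^\infty e^{-i(1-\delta)k\xi}\,e^{-\int_{x-\xi}^xw}\,(f_vE\varphi)(x-\xi)\,d\xi.
$$

Since $\delta\ne1$, one integration by parts gives $\|\eta\|_{L^2}\le Ck^{-1}\|\varphi\|_{H^1}$.

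The second equation becomes

$$
\zeta\varphi+\varphi'-\varepsilon\varphi''=\mathcal N(\zeta)\varphi,
$$

$$
\mathcal N(\zeta)\varphi=2\varepsilon(ik+j_0)\varphi'+\varepsilon\big[(ik+j_0)^2+j_0'\big]\varphi-\frac{Br}{E}\,\eta.
$$

The operator $\mathcal N(\zeta):H^1\to L^2$ is analytic in $\zeta$. Its norm is $O(\varepsilon k^2+k^{-1})=O(\varepsilon^{1/3})$.

On a Fourier mode $e^{i\omega x}$ with $\omega\ne0$, we have $|\omega|\ge2\rho$, and hence $|\zeta+i\omega+\varepsilon\omega^2|\ge|\omega|/2$. On functions of mean zero, the left side therefore has an inverse that is uniformly bounded from $L^2$ to $H^1$.

Write $\varphi=1+\varphi_1$ with $\langle\varphi_1\rangle=0$. A Neumann series solves the mean-zero part of the equation, analytically in $\zeta$. What remains is the scalar equation

$$
\zeta=\langle\mathcal N(\zeta)\varphi\rangle=O(\varepsilon^{1/3}).
$$

By Rouché's theorem it has a root in $|\zeta|<\rho$. For this root, $Le\operatorname{Re}\sigma\ge\sigma_*/2$. The eigenfunction has period $\lambda$, so it fits on every ring of length $n\lambda$. ∎

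### C. Kinetics that satisfy the hypotheses

Conditions (H) and (5) hold for the kinetic constants of [5,6], namely $B=16.2$, $\alpha=4$ and $\gamma=10^4$, whenever $0.14\le Da\le0.23$. Indeed, uniform states solve

$$
Da=\mathcal D(u):=\frac{u}{1-u}\,e^{-\gamma v/(\gamma+v)},\qquad v=4.05\,u.
$$

The function $ue^{-4u}/(1-u)$ is increasing, so $\mathcal D\le1.5e^{-2.4}<0.14$ for $u\le0.6$. For $u>0.6$,

$$
\frac{\Delta}{\alpha u}=(\ln\mathcal D)'\ge\frac1{u(1-u)}-4.05>0.
$$

Since $\mathcal D(0.9)>0.23$, the uniform state is unique and $0.6<u_0<0.9$. On this interval $T\ge16u_0-4-(1-u_0)^{-1}>0$. Finally, $\sigma_*>16.1-4-10.6>0$.

More generally, (5) adds nothing to (H) in the limit $\gamma=\infty$. In that limit $T>0$ forces $v_0>1$. Uniform states solve $v+v/r(v)=B/\alpha$, so uniqueness gives $1+1/(e\,Da)<B/\alpha$. This is (5) with $\beta=1$.

### D. Coexistence below the threshold: proof of Theorem 4

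For $B>4$ we have $v_*\le3.3B$ and $R\le6e^6B\,r(B)$. Since $r(B)\ge1$, the upper bound follows from Theorem 1. For the lower bound, we construct two disjoint invariant sets for the map $\mathcal T$ of Lemma 1.

*A cold state.* The set $\{v\in\mathcal C:v\le1\}$ is invariant if

$$
e\,B\,Da\,\min(L_c,1/\alpha)\le1.\tag{17}
$$

*A hot spot pinned at the inlet.* Let $1<v_1\le B$ and $0<\ell\le L_c$, and suppose that $v\ge v_1$ on $[0,\ell]$. The function $J(x)=\int_0^xf$ satisfies $u\le J$, and hence $J'\ge(1-J)\,r(v_1)$ on $[0,\ell]$. Thus $J(\ell)\ge1-e^{-\ell r(v_1)}$.

By (8), $g\ge(Pe/\mu_+)e^{-\nu\ell}$ on $[0,\ell]^2$. The set $\{v\in\mathcal C:v\ge v_1\text{ on }[0,\ell]\}$ is therefore invariant if

$$
B\,\frac{Pe}{\mu_+}\,e^{-\nu\ell}\big(1-e^{-\ell r(v_1)}\big)\ge v_1.\tag{18}
$$

Now take

$$
Pe=\frac{r(B)}{41B\ln B},\qquad L_c=\frac1{e\,B\,Da},\qquad \ell=\frac1{\nu B},\qquad v_1=B-3.
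$$

Condition (17) holds, and $\ell\le L_c$ because $Pe\ge e\,Da$. From $\mu_-\le\alpha\le Pe/B$ we obtain $Pe/\mu_+\ge1-1/B$ and $\nu\le2Pe$. Furthermore,

$$
\ell\,r(v_1)\ge\frac{r(B)}{2e^3B\,Pe}\ge\ln B.
$$

The left side of (18) is thus at least $B(1-1/B)^3\ge B-3$. Two stationary states coexist at this value of $Pe$, so $Pe_c\ge Pe$. ∎

If $e\,B\,Da\le\alpha$, the same argument gives coexistence in the fully catalytic reactor, $L_c=\infty$.

## VI. Summary

We have turned the numerically observed stabilization of SP states by Danckwerts BC into a theorem about all solutions, for $Le\ge2B$ and large $Pe$. The conclusions are:

(i) For $Pe\ge Pe_*$, the inlet selects one stationary state from arbitrary physical initial data. A no-flux outlet alters the outcome only in a layer whose width does not depend on the reactor length.

(ii) Under (H) and for $Pe>Pe_H$, this state is periodic in the far field. If (5) also holds and $Pe$ is large, the same pattern is linearly unstable on every ring that fits it, so the stabilization is due to the BC.

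(iii) In the range of Theorem 4, the threshold for global selection at all bed lengths obeys

$$
\ln Pe_c=\ln Da+\frac{\gamma B}{\gamma+B}+O(\ln B).
$$

The constants have not been optimized. For $B=16.2$, $Da=0.2$ and $\gamma=10^4$, formula (3) gives $Pe_*\approx3\times10^{15}$, whereas the global Lipschitz constant of the kinetics exceeds $10^{4000}$. The theorems therefore do not reach the values $Pe\approx15$–$20$ simulated in [5,6]. Unlike the threshold, the constants $C$ and $c$ in Theorem 1 are not claimed to be uniform in $\gamma$. The range $Le<2B$, the dynamics inside the outlet layer, and the optimal threshold for $L_c=\infty$ under (H) remain open.
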